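\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Minimal Discriminants and Embedded Lines: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon and Weimann bounded from below the degree of the discriminant of a squarefree polynomial $f\in\K[x,y]$, and showed that the monic polynomials attaining the bound are the polynomials in one coordinate of the plane. We give a short proof of their theorem. The original argument rests on the embedding line theorem of Abhyankar, Moh and Suzuki. We do not assume that theorem, but prove it by estimating two polynomials in a single Gauss norm. The proof exhibits the second coordinate directly, and uses no Puiseux expansions, semigroups or Newton polygons.
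\end{abstract}

\section{Introduction}\label{s1}

Let $\K$ be an algebraically closed field of characteristic zero and let $f\in\K[x,y]$ be nonconstant. We write $d=d_y$ for its degree in $y$ and $\Delta_y(f)\in\K[x]$ for its discriminant with respect to $y$. Following \cite{SW}, we call $f$ \emph{primitive} when no nonconstant element of $\K[x]$ divides it, and \emph{monic} when its coefficient of $y^d$ lies in $\K^*$. The purpose of this note is to prove the main theorem of \cite{SW} by elementary means.

\begin{theorem}[Simon--Weimann]\label{tmain}
Suppose that $f$ is primitive and squarefree, and let $r$ be the number of its irreducible factors. Then
\[
\deg_x\Delta_y(f)\ge d-r .
\]
For monic $f$, the two sides are equal if and only if $f=g\circ\sigma_y$ for some $\sigma=(\sigma_x,\sigma_y)\in\Aut(\A^2)$ and some $g\in\K[y]$ of degree $r$.
\end{theorem}

\paragraph*{The irreducible case.} The first step translates the condition on the discriminant into a property of the curve.

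\begin{theorem}\label{tirr}
If $f$ is primitive and irreducible, then $\deg_x\Delta_y(f)\ge d-1$. For monic $f$, the two sides are equal if and only if the $\K$-algebra $\K[x,y]/(f)$ is a polynomial ring $\K[t]$.
\end{theorem}

In \cite{SW} this comes from Teissier's lemma, the Milnor--Jung formula and adjunction on $\mathbb{P}^1\times\mathbb{P}^1$. We use instead the classical comparison between the discriminant of a polynomial and that of its field, so that no singularity has to be examined.

\paragraph*{Embedded lines.} The real difficulty of Theorem \ref{tmain} is to show that a curve isomorphic to the line is defined by a coordinate. This is the embedding line theorem \cite{AM75,Su}, which is quoted without proof in \cite{SW}. We prove it in the following explicit form.

\begin{theorem}\label{tline}
Suppose that $f$ is monic, that $d\ge2$ and that $\K[x,y]/(f)=\K[t]$. Let $T\in\K[x,y]$ be the representative of $t$ with $\deg_yT<d$. Then
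\[
\K[x,y]=\K[T,f].
\]
\end{theorem}

The idea is as follows. Any polynomial can be written as $h=P(T)+fh_1$ with $P$ univariate. We can do the same with $h_1$, and so on, and we only need to know that the process stops. We define a norm for which subtracting $P(T)$ does not increase the size of $h$, while dividing by $f$ shrinks it by a fixed factor. The first property comes from Lagrange interpolation, and the second from the binomial series.

\paragraph*{Earlier work.} The embedding line theorem has many proofs. Some use knot theory \cite{Ru} or the theory of open surfaces \cite{Gu}. The algebraic proofs known to us describe the semigroup of degrees of the curve, either through the whole sequence of characteristic approximate roots \cite{AM73,AM75,GP,PP,BGP} or through a recursively constructed standard basis \cite{Ri,Ka,ML}. They deduce that one of the degrees of $x(t)$ and $y(t)$ divides the other, and then lower these degrees by successive automorphisms. None of these steps is needed here.

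The closest arguments are those of Abhyankar and Moh. Our Proposition \ref{pf} is a form of their inequality, and the idea of obtaining it by restricting an approximate root to the curve is theirs; a short account is \cite[Thm.\,2.1]{GP}. Moh \cite{Mo} treated approximate roots as polynomial parts of series and studied them over non-archimedean fields (see \cite[Sec.\,1 and 3]{PP}). Norms like ours go back to MacLane \cite{Mac}, and valuations at infinity are applied to embedded lines in \cite{FJ}. What we have not found in the literature is the division argument that leads from the two estimates straight to $\K[x,y]=\K[T,f]$, together with the derivation of both estimates from the elementary Lemma \ref{ldiv}.

\paragraph*{Organisation of the paper.} Theorem \ref{tirr} is proved in Section \ref{s2}, using the Riemann--Hurwitz formula and Dedekind's discriminant theorem. Section \ref{s3} proves Theorem \ref{tline} and is independent of Section \ref{s2}. The two results are combined in Section \ref{s4}.

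\section{The degree of the discriminant. Proof of Theorem \ref{tirr}}\label{s2}

Let $f=a_dy^d+\dots+a_0$, with $a_k\in\K[x]$, be primitive and irreducible. Put $A=\K[x,y]/(f)$. Its fraction field $L$ has degree $d$ over $\K(x)$. Let $\gamma$ be the genus of $L$, let $s\ge1$ be the number of poles of $x$ in $L$, and let $B$ be the integral closure of $\K[x]$ in $L$.

\paragraph*{The discriminant of the field.} The $\K[x]$-module $B$ is free of rank $d$. Let $D\in\K[x]$ be the discriminant of a basis, and let $e_P$ be the ramification index of a place $P$ of $L$ over $\K(x)$. As the characteristic is zero, Dedekind's theorem \cite[Ch.\,III, \S3 and \S6]{Se} and the Riemann--Hurwitz formula \cite[Cor.\,IV.2.4]{Ha} read
\[
\deg D=\sum_{x(P)\neq\infty}(e_P-1),\qquad 2\gamma-2=-2d+\sum_{P}(e_P-1).
\]
The poles of $x$ contribute $d-s$ to the last sum. Hence $\deg D=(d-1)+2\gamma+(s-1)$.

\paragraph*{The discriminant of the polynomial.} We use the classical basis attached to a polynomial that need not be monic \cite{BM,Si}. In $L$, put $\omega_0=1$ and, for $0<k<d$,
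\[
\omega_k=a_dy^k+\dots+a_{d-k+1}y=-\big(a_{d-k}+a_{d-k-1}y^{-1}+\dots+a_0y^{k-d}\big).
\]
At a place where $x$ is regular, one of $y$ and $y^{-1}$ is regular, and hence so is $\omega_k$. Thus $\omega_k\in B$. The matrix of the $\omega_k$ in the basis $1,y,\dots,y^{d-1}$ is triangular with determinant $a_d^{d-1}$. Their discriminant is therefore $a_d^{2d-2}\prod_{i<j}(y_i-y_j)^2=\Delta_y(f)$, where the $y_i$ are the roots of $f$. If $M$ is their matrix in the chosen basis of $B$, we get $\Delta_y(f)=(\det M)^2D$, so that
\begin{equation}\label{edeg}
\deg_x\Delta_y(f)=(d-1)+2\gamma+(s-1)+2\deg\det M .
\end{equation}

\paragraph*{Proof of Theorem \ref{tirr}.} The last three terms of \eqref{edeg} are nonnegative, which gives the inequality. Let $f$ be monic. The $\omega_k$ then form a $\K[x]$-basis of $A$, so equality means that $\gamma=0$, $s=1$ and $A=B$. If this holds, we can write $L=\K(t)$ with the pole of $x$ at $t=\infty$, and then $A=B=\K[t]$. Conversely, if $A=\K[t]$, then $\gamma=0$, the polynomial $x(t)$ has a single pole, and $A=B$ because $A$ is integrally closed. \hfill$\square$

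\section{Embedded lines are coordinates. Proof of Theorem \ref{tline}}\label{s3}

We keep the hypotheses of Theorem \ref{tline} and scale $f$ to have leading coefficient $1$. The class of $h\in\K[x,y]$ modulo $f$ is denoted by $\bar h\in\K[t]$. Thus
\begin{equation}\label{econg}
h\equiv\bar h(T)\pmod f .
\end{equation}

\subsection{A norm attached to the roots}

Let $\Omega$ be an algebraic closure of $\K(x)$. We extend to $\Omega$ the ultrametric absolute value given on $\K[x]$ by $|a|=2^{\deg a}$; it is trivial on $\K$. We regard $\K[x,y]$ as a subring of $\Omega[y]$. Since $f$ is irreducible, its roots $y_1,\dots,y_d\in\Omega$ are distinct.

Put $t_i=T(y_i)$. By \eqref{econg}, we have $h(y_i)=\bar h(t_i)$ for all $h\in\K[x,y]$. In particular $x=\bar x(t_i)$, and $|x|>1$ forces $|t_i|>1$. Consequently $|P(t_i)|=|t_i|^{\deg P}$ for all $P\in\K[t]$, with $\deg0=-\infty$. Taking $P=\bar x$ shows that $\theta:=|t_i|>1$ does not depend on $i$. Therefore
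\begin{equation}\label{eval}
|h(y_i)|=\theta^{\deg\bar h}\qquad\text{for all } h\in\K[x,y]\text{ and all } i .
\end{equation}

\paragraph*{Gauss norms.} For $R>0$ and $h=\sum_k b_k(y-y_i)^k\in\Omega[y]$, set
\[
|h|_{i,R}=\max_k|b_k|R^k .
\]
This norm is ultrametric, and it is multiplicative by Gauss's lemma. Clearly
\[
|h(y_i)|\le|h|_{i,R},\qquad |y-c|_{i,R}=\max(R,|y_i-c|)\quad(c\in\Omega).
\]
If $h\in\K[x,y]$, then $b_k$ is the value at $y_i$ of $\partial_y^kh/k!\in\K[x,y]$. So \eqref{eval} gives
\begin{equation}\label{eind}
|h|_{1,R}=\dots=|h|_{d,R}\qquad\text{for all } h\in\K[x,y] .
\end{equation}
We take as radius the smallest distance between two roots, and define
\[
\rho=\min_{i\ne j}|y_i-y_j|,\qquad |h|_i=|h|_{i,\rho},\qquad \|h\|=\max_i|h|_i\quad(h\in\Omega[y]).
\]
The norm $\|\cdot\|$ is ultrametric on $\Omega[y]$. By \eqref{eind}, it is multiplicative on $\K[x,y]$.

\begin{lemma}\label{ldiv}
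For every $h\in\Omega[y]$ and every root $c$ of $f$, we have
\[
\Big\|\frac{h-h(c)}{y-c}\Big\|\le\frac{\|h\|}{\rho}.
\]
\end{lemma}

\begin{proof}
Since $c$ is one of the $y_j$, we have $|h(c)|\le\|h\|$. Hence $|h-h(c)|_i\le\|h\|$ for each $i$, whereas $|y-c|_i\ge\rho$. We conclude by the multiplicativity of $|\cdot|_i$.
\end{proof}

\subsection{Two estimates}

\begin{proposition}\label{pT}
We have $\|T\|\le\theta$.
\end{proposition}

\begin{proof}
Write $f'=\partial_yf$. By the choice of $\rho$, for each $j$ we have
\[
\|f\|=|f|_j=\rho\prod_{k\ne j}|y_j-y_k|=\rho\,|f'(y_j)| .
\]
Lemma \ref{ldiv} thus gives $\|f/(y-y_j)\|\le|f'(y_j)|$. As $\deg_yT<d$, Lagrange's formula reads
\[
T=\sum_j\frac{t_j}{f'(y_j)}\cdot\frac{f}{y-y_j},
\]
and every term has norm at most $|t_j|=\theta$.
\end{proof}

\begin{proposition}\label{pf}
We have $\|f\|>1$.
\end{proposition}

\begin{proof}
\emph{Grouping the roots.} The condition $|y_i-y_j|\le\rho$ is an equivalence relation on the roots. Let $n_i$ be the size of the class of $y_i$. For $R$ slightly larger than $\rho$, we have
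\[
|f|_{i,R}=\prod_j\max(R,|y_i-y_j|)=(R/\rho)^{n_i}\,\|f\| .
\]
By \eqref{eind}, all the classes have the same size $n$, and $n\ge2$ because the distance $\rho$ is attained. The number of classes $m=d/n$ thus satisfies $0<m<d$.

Choose one root in each class, and let $c_j$ be the root chosen in the class of $y_j$. Let $\psi\in\Omega[y]$ be the product of $y-c$ over the $m$ chosen roots $c$, so that $\psi^n=\prod_{j=1}^d(y-c_j)$. Since $|c_j-y_j|\le\rho$, we have $|y-c_j|_i=|y-y_j|_i$ for all $i$ and $j$. Hence
\[
\|\psi\|^n=\|f\| .
\]

\emph{An approximate root.} For $U\in\Omega((y^{-1}))$, let $[U]\in\Omega[y]$ be the polynomial part of $U$. Let $S$ be the unique series in this field with leading term $y^m$ and $S^n=f$, and put $\varphi=[S]$. The binomial series gives two expressions for $S$:
\[
S=y^m\big(f/y^d\big)^{1/n}=\psi\prod_{j=1}^d(1+\varepsilon_j)^{1/n},\qquad\text{where }\ \varepsilon_j=\frac{c_j-y_j}{y-c_j}.
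\]
The first one shows that $\varphi\in\K[x,y]$ and $\deg_y\varphi=m$. Since $0<m<d$, the polynomial $\varphi$ is not congruent to a constant modulo $f$. So \eqref{eval} gives
\[
\|\varphi\|\ge|\varphi(y_1)|\ge\theta .
\]
The second expression shows that $\varphi$ is a $\mathbb{Q}$-linear combination of the polynomials $[\psi\,\varepsilon_1^{k_1}\cdots\varepsilon_d^{k_d}]$ with $k_1+\dots+k_d\le m$. Now for any series $U$, with $h=[U]$, we have
\[
[\varepsilon_jU]=(c_j-y_j)\,\frac{h-h(c_j)}{y-c_j},
\]
so that $\|[\varepsilon_jU]\|\le\|[U]\|$ by Lemma \ref{ldiv}. Applying this repeatedly, starting from $U=\psi$, we get $\|\varphi\|\le\|\psi\|$. Altogether,
\[
\|f\|=\|\psi\|^n\ge\|\varphi\|^n\ge\theta^n>1. \qedhere
\]
\end{proof}

\subsection{Division by $f$}

\paragraph*{Proof of Theorem \ref{tline}.} Let $h_0\in\K[x,y]$. By \eqref{econg}, we can define $h_1,h_2,\ldots\in\K[x,y]$ by
\begin{equation}\label{estep}
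h_k=\bar h_k(T)+f\,h_{k+1}.
\end{equation}
Proposition \ref{pT} and \eqref{eval} give
\begin{equation}\label{ebound}
\|\bar h_k(T)\|\le\theta^{\deg\bar h_k}=|h_k(y_1)|\le\|h_k\| .
\end{equation}
Hence $\|f\|\,\|h_{k+1}\|\le\|h_k\|$. By Proposition \ref{pf}, there is an $N$ such that $\|h_k\|<1$ for all $k\ge N$. For these $k$, \eqref{ebound} forces $\bar h_k=0$, that is $h_k=fh_{k+1}$. So $h_N$ is divisible by every power of $f$, and $h_N=0$. We obtain from \eqref{estep}
\[
h_0=\sum_{k<N}\bar h_k(T)\,f^k\in\K[T,f]. \tag*{$\square$}
\]

\begin{remark}
Theorem \ref{tline} contains the full embedding line theorem. Indeed, let $\K[x,y]/(f)=\K[t]$. If $\bar x$ is constant, then $f$ is a polynomial of degree one in $x$ alone. Otherwise $\bar y$ is integral over $\K[\bar x]$, so $f$ is monic. Then either $d\ge2$, or $d=1$ and $\K[x,y]=\K[x,f]$.
\end{remark}

\section{The reducible case. Proof of Theorem \ref{tmain}}\label{s4}

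Write $f=f_1\cdots f_r$ with $f_i$ irreducible. Each $f_i$ is primitive, of degree $d_i\ge1$ in $y$. As in \cite{SW}, we start from the product formula
\[
\Delta_y(f)=\prod_i\Delta_y(f_i)\prod_{i<j}\Res_y(f_i,f_j)^2 ,
\]
in which no factor is zero. Theorem \ref{tirr} gives $\deg_x\Delta_y(f)\ge\sum_i(d_i-1)=d-r$.

Assume now that $f$ is monic, so that every $f_i$ is monic. The resultant of two monic polynomials is a nonzero constant exactly when they have no common zero in $\A^2$. By Theorem \ref{tirr}, the equality $\deg_x\Delta_y(f)=d-r$ is therefore equivalent to the following condition:
\begin{quote}
$(*)$\quad each ring $\K[x,y]/(f_i)$ is isomorphic to $\K[t]$, and the curves $f_i=0$ are pairwise disjoint.
\end{quote}

\paragraph*{Necessity.} Assume $(*)$. For $i\ne j$, the class of $f_j$ in $\K[x,y]/(f_i)\simeq\K[t]$ has no zero, so it is a constant $\lambda_{ij}$. Thus $f_i$ divides $f_j-\lambda_{ij}$, and $d_i\le d_j$. By symmetry all the $d_i$ are equal. Since the $f_i$ are monic, it follows that $f_j=\mu_jf_1+\lambda_{1j}$ with $\mu_j\in\K^*$ for $j>1$. Hence $f=g(f_1)$ with $g$ of degree $r$.

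Moreover $\K[x,y]=\K[T,f_1]$ for some $T$: take $T=x$ if $d_1=1$, and apply Theorem \ref{tline} otherwise. Two generators of $\K[x,y]$ are algebraically independent, so $\sigma=(T,f_1)$ is an automorphism, and $f=g\circ\sigma_y$.

\paragraph*{Sufficiency.} Assume that $f=g\circ\sigma_y$. As $f$ is squarefree, it is a constant times a product of polynomials $\sigma_y-\lambda$ with distinct $\lambda\in\K$. These define disjoint curves, and $\K[x,y]/(\sigma_y-\lambda)\simeq\K[\sigma_x]$. They are thus the irreducible factors of $f$, and $(*)$ holds. \hfill$\square$

\begin{thebibliography}{99}
\small

\bibitem{AM73} S. S. Abhyankar and T. T. Moh, Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II, \emph{J. Reine Angew. Math.} 260 (1973) 47--83 and 261 (1973) 29--54.

\bibitem{AM75} S. S. Abhyankar and T. T. Moh, Embeddings of the line in the plane, \emph{J. Reine Angew. Math.} 276 (1975) 148--166.

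\bibitem{BGP} R. D. Barrolleta, E. R. Garc\'ia Barroso and A. P\l oski, On the Abhyankar--Moh inequality, arXiv:1407.0176.

\bibitem{BM} B. J. Birch and J. R. Merriman, Finiteness theorems for binary forms with given discriminant, \emph{Proc. London Math. Soc.} (3) 24 (1972) 385--394.

\bibitem{FJ} C. Favre and M. Jonsson, Eigenvaluations, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 40 (2007) 309--349.

\bibitem{Gu} R. V. Gurjar, A new proof of the Abhyankar--Moh--Suzuki theorem, \emph{Transform. Groups} 7 (2002) 61--66.

\bibitem{GP} J. Gwo\'zdziewicz and A. P\l oski, On the approximate roots of polynomials, \emph{Ann. Polon. Math.} 60 (1995) 199--210; arXiv:alg-geom/9305009.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Ka} M.-C. Kang, On Abhyankar--Moh's epimorphism theorem, \emph{Amer. J. Math.} 113 (1991) 399--421.

\bibitem{Mac} S. MacLane, A construction for absolute values in polynomial rings, \emph{Trans. Amer. Math. Soc.} 40 (1936) 363--395.

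\bibitem{ML} L. Makar-Limanov, A new proof of the Abhyankar--Moh--Suzuki theorem, arXiv:1212.0163.

\bibitem{Mo} T. T. Moh, On two fundamental theorems for the concept of approximate roots, \emph{J. Math. Soc. Japan} 34 (1982) 637--652.

\bibitem{PP} P. Popescu-Pampu, Approximate roots, in \emph{Valuation Theory and its Applications II}, Fields Inst. Commun. 33, Amer. Math. Soc., 2003, 285--321; arXiv:2502.14408.

\bibitem{Ri} D. R. Richman, On the computation of minimal polynomials, \emph{J. Algebra} 103 (1986) 1--17.

\bibitem{Ru} L. Rudolph, Embeddings of the line in the plane, \emph{J. Reine Angew. Math.} 337 (1982) 113--118.

\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{Si} D. Simon, The index of nonmonic polynomials, \emph{Indag. Math. (N.S.)} 12 (2001) 505--517.

\bibitem{SW} D. Simon and M. Weimann, Plane curves with minimal discriminant, arXiv:1507.01091.

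\bibitem{Su} M. Suzuki, Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\mathbb{C}^2$, \emph{J. Math. Soc. Japan} 26 (1974) 241--257.

\end{thebibliography}

\end{document}
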